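# Information-Theoretically Optimal Compressed Sensing via Triangular Matrices and a Conservation Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho, Javanmard and Montanari proved that, with suitable random sensing matrices, approximate message passing (AMP) reconstructs a signal at any undersampling rate above its Rényi information dimension. We give a short proof using a lower-triangular Gaussian matrix. For this matrix the fixed point of state evolution solves two first-order differential equations with a conserved quantity, and the theorem follows by comparing its values at the two endpoints. We also prove the required state evolution, by a relative entropy computation. The matrix has no seed and no tuning parameter, so one ensemble serves every signal distribution and every accuracy. An exponentially weighted version gives robustness to noise.

## 1 Introduction and main results

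### 1.1 Background and contributions

A signal $x\in\mathbb R^n$ is observed through $m\approx\delta n$ noisy linear measurements
$$y=Ax+w .$$
Suppose that the entries of $x$ have a known distribution $p_X$. Wu and Verdú [WV10] identified the information dimension of $p_X$ as the fundamental limit on $\delta$, without regard to computation. Krzakala et al. [KMS+12a] gave evidence that message passing attains this limit when $A$ is spatially coupled. Donoho, Javanmard and Montanari [DJM13] proved it.

Their proof has two parts. The first, imported from [JM13], shows that AMP follows a deterministic recursion called *state evolution*. The second shows that this recursion ends at a small fixed point.

The simplest earlier treatment of the second part that we know uses the potential method of Yedla, Jian, Nguyen and Pfister [YJNP14]. One dominates the recursion by a modified one with a monotone profile and defines a potential on profiles. One then shifts the fixed point, and bounds the second-order error by taking the coupling window large.

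The main theorem of [DJM13] leaves the choice of matrix free. We use this freedom to remove all of those steps.

**Construction.** Up to the order of its rows and columns, and one normalizing row, $A$ is an i.i.d. Gaussian matrix with the entries above the diagonal of the rectangle set to zero.

**Analysis of state evolution.** The fixed point obeys an exact conservation law. The entire analysis is the differentiation in Section 4.

**Proof of state evolution.** We prove the first part as well, in Section 5. After a little noise is added, the AMP trajectory has an explicit density, which we compare with a Gaussian one.

Apart from textbook facts, we use two outside results: the I-MMSE identity (1) and the Gaussian concentration inequality (16).

### 1.2 Formal statement of the results

We adopt the setting of [DJM13]. A sequence $x(n)\in\mathbb R^n$, $w(n)\in\mathbb R^{m(n)}$ is a *converging sequence of instances* with parameters $(p_X,\sigma^2,\delta)$ if $m(n)/n\to\delta$ and:

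* the empirical distribution of $x(n)$ converges weakly to $p_X$, and $\|x(n)\|^2/n\to\mathbb EX^2<\infty$, where $X\sim p_X$;
* the empirical distribution of $w(n)$ converges weakly to a law with second moment $\sigma^2<\infty$, and $\|w(n)\|^2/m\to\sigma^2$.

Random instances must satisfy these conditions almost surely and be independent of the matrices. A sequence of matrices is *converging* if its column norms are asymptotically bounded away from $0$ and $\infty$. Ours will tend to $1$ uniformly.

Let $x^t$ be the estimate after $t$ iterations of Bayes optimal AMP, that is, AMP with the posterior mean denoiser (Section 2.3). Set
$$\mathsf{MSE}_{\rm AMP}=\lim_{t\to\infty}\limsup_{n\to\infty}\frac1n\|x^t-x\|^2 .$$

Throughout, $G\sim\mathsf N(0,1)$ is independent of $X$, and $V=\operatorname{Var}X$. Let $\mathsf I(s)=I(X;\sqrt s X+G)$ in nats, and let $\mathsf{mmse}(s)$ be the minimum mean square error for estimating $X$ in this channel. The function $\mathsf{mmse}$ is nonincreasing, continuous, and at most $\min(V,1/s)$. By [GSV05], whenever $\mathbb EX^2<\infty$,
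$$\mathsf I'(s)=\tfrac12\,\mathsf{mmse}(s).\tag{1}$$
With $[X]_k=\lfloor kX\rfloor/k$, the upper information dimension and the upper MMSE dimension are
$$\overline d=\limsup_{k\to\infty}\frac{H([X]_k)}{\log k},\qquad \overline D=\limsup_{s\to\infty}s\,\mathsf{mmse}(s).$$

Our first theorem is the main theorem of [DJM13] (Theorem 1.6 there), with an explicit bound added.

**Theorem 1.1.** *For every $\delta>0$ there is a random converging sequence of sensing matrices, with $m(n)/n\to\delta$ and distribution depending only on $\delta$, that has the following property. If $\overline d(p_X)<\delta$ and $\varepsilon>0$, there is $\sigma_0=\sigma_0(\varepsilon,\delta,p_X)>0$ such that every converging sequence of instances with parameters $(p_X,\sigma^2,\delta)$ and $\sigma\in[0,\sigma_0]$ satisfies*
$$\mathsf{MSE}_{\rm AMP}\le\varepsilon\quad\text{almost surely.}$$
*In particular $\mathsf{MSE}_{\rm AMP}=0$ when $\sigma=0$. Moreover, for every $p_X$ and $\sigma>0$, almost surely*
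$$\mathsf{MSE}_{\rm AMP}\le\delta\sigma^2\big(e^{2\mathsf I(\sigma^{-2})/\delta}-1\big).\tag{2}$$

The same argument gives the companion result on robustness.

**Theorem 1.2.** *Let $\delta>\overline D$ and $C_0>\delta\overline D/(\delta-\overline D)$. There is a random converging sequence of sensing matrices, with $m(n)/n\to\delta$ and distribution depending only on $(\delta,\overline D,C_0)$, and a constant $C=C(p_X,\delta,C_0)$, such that every converging sequence of instances with parameters $(p_X,\sigma^2,\delta)$ satisfies*
$$\mathsf{MSE}_{\rm AMP}\le C\sigma^2\quad\text{almost surely.}$$
*For all small enough $\sigma$, the bound holds with $C_0$ in place of $C$.*

Since $\overline D\le1$, the constant $C_0=(4\delta-2\overline D)/(\delta-\overline D)$ of [DJM13, Theorem 1.7] is admissible.

Both theorems also hold for the expected error $\lim_t\limsup_n n^{-1}\mathbb E\|x^t-x\|^2$. This is so for all deterministic instances, and for random ones such that $(\|x\|^2+\|w\|^2)/n$ is uniformly integrable, for example those with i.i.d. entries. Some condition of this kind is necessary, because almost sure hypotheses do not restrict $x(n)$ on events of probability $n^{-2}$.

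### 1.3 Discussion

In [DJM13, Theorem 2.5], the parameters of the ensemble are chosen after $p_X$ and $\varepsilon$. In Theorem 1.1 the ensemble is fixed before both. The robustness theorem of [DJM13] is also worded with an ensemble depending only on $\delta$, but its construction (Theorem 2.6 there) depends on $p_X$. Our Theorem 1.2 keeps such a dependence, through $\overline D$ alone.

The proof of Theorem 1.1 only needs $\delta>\liminf_k H([X]_k)/\log k$. This is consistent with the converse in [WV10], which concerns exact recovery by Lipschitz decoders.

We do not analyze the particular ensemble of [DJM13]. If a narrow band is wanted, one can split the rows and columns at random into many equal groups and use a separate triangle for each.

### 1.4 How does the triangle work?

Place the columns at positions $u\in[0,1]$ and the rows at positions $v\in[0,1]$. Let row $v$ measure the columns $u\le v$. At a fixed point of state evolution, the residual variance $\phi(v)$ and the effective signal-to-noise ratio $s(u)$ satisfy
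$$\phi(v)=\sigma^2+\frac1\delta\int_0^v\mathsf{mmse}(s(u))\,du,\qquad s(u)=\int_u^1\frac{dv}{\phi(v)} .$$
Thus $\delta\phi'=\mathsf{mmse}(s)$ and $s'=-1/\phi$. By (1),
$$\delta\log\phi+2\,\mathsf I(s)\quad\text{is constant on }[0,1].$$
At the left end, $\phi=\sigma^2$ and $s\le\sigma^{-2}$. At the right end, $s=0$ and $\phi=\sigma^2+\mathsf{MSE}_{\rm AMP}/\delta$. Equating the two values gives (2). Finally $2\mathsf I(\sigma^{-2})\le(\overline d+o(1))\log\sigma^{-2}$, so the bound tends to zero with $\sigma$ when $\delta>\overline d$.

### 1.5 Further related work

Spatial coupling was brought to compressed sensing in [KP10]. Seeded block designs that are close to lower-triangular were studied numerically in [KMS+12b]. General threshold saturation theorems appear in [YJNP14, KRU15, TTK15], and Takeuchi [Tak22] explains how they shorten the proof in [DJM13], given state evolution.

Our conserved quantity is a close relative of the potentials in these papers. The nearest idea is due to Kudekar, Richardson and Urbanke [KRU15], who, for even kernels, express the uncoupled potential along a spatial fixed point through the nearby part of the profile. Differential equations arise in [TTK15] as a continuum approximation. For our one-sided kernels they are exact.

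State evolution is usually proved by Gaussian conditioning [Bol14, BM11, JM13]. General variance profiles are treated in [BHX23] by a leave-one-out method. Reeves [Ree25] combines a direct Gaussian coupling with a stability estimate, and our proof ends with a similar estimate. Section 5 borrows three further devices: averaging a path density over the disorder [BG95], adding noise to avoid degenerate covariances [BMN20], and enlarging a set of subexponential probability [Mar86].

## 2 Matrix and algorithm construction

### 2.1 Matrix ensemble

To treat both theorems at once, we allow parameters $\ell\ge1$ and $\lambda\ge0$. Put $\gamma=\delta/\ell$ and, for $v\in[0,\ell]$ and $u\in[0,1]$,
$$W(v,u)=c\,e^{-\lambda(v-u)}\,\mathbf 1\{u\le v\},\qquad c^{-1}=\int_0^\ell e^{-\lambda v}dv .$$
Then $\int_0^1W(v,u)\,du\le1$ and $\kappa(u):=\int_0^\ell W(v,u)\,dv\le1$. **Theorem 1.1 uses $\ell=1$ and $\lambda=0$, so that $\gamma=\delta$ and $W=\mathbf 1\{u\le v\}$.**

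Let $m=\lceil\delta n\rceil$. Draw independent uniform positions $u_1,\dots,u_n\in[0,1]$ and $v_1,\dots,v_m\in[0,\ell]$. Given these, draw independent entries
$$A_{ai}\sim\mathsf N(0,S_{ai}),\qquad S_{ai}=\frac{W(v_a,u_i)}{\gamma n}.$$

By Glivenko–Cantelli and Bernstein's inequality, the squared norm of column $i$ is almost surely $\kappa(u_i)+o(1)$, uniformly in $i$. Append one row with entries $\sqrt{1-\kappa(u_i)}$, so that all column norms tend to $1$. The algorithm ignores this row. Deleting one noise coordinate preserves convergence of the instances, so from now on $A,y,w$ refer to the first $m$ rows.

### 2.2 State evolution

If $V=0$, the constant estimate $\mathbb EX$ has zero asymptotic error. We therefore assume $V>0$, in which case $\mathsf{mmse}(s)>0$ for all finite $s$.

Let $J_t=[0,1-2^{-t}]$. Starting from $\psi_1\equiv V$, define
$$
\begin{aligned}
\phi_t(v)&=\sigma^2+\frac1\gamma\int_0^1W(v,u)\psi_t(u)\,du, &\quad q_t(v)&=\begin{cases}1/\phi_t(v),&v\ge2^{-t},\\0,&v<2^{-t},\end{cases}\\
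s_t(u)&=\int_0^\ell W(v,u)q_t(v)\,dv, &\quad \psi_{t+1}(u)&=\begin{cases}\mathsf{mmse}(s_t(u)),&u\in J_t,\\V,&u\notin J_t.\end{cases}
\end{aligned}\tag{3}
$$
The cutoffs keep iteration $t$ away from the two sharp corners of the triangle. They disappear as $t\to\infty$.

For each $t$ and each $\sigma\ge0$, induction shows that $\inf\psi_t>0$ and that $q_t$ and $s_t$ are bounded. The functions $\phi_t$ and $s_t$ are continuous. Since $\phi_t\le\sigma^2+V/\gamma$, we also have $\inf_{J_t}s_t>0$.

### 2.3 Algorithm definition

Write $\odot$ for the entrywise product and $*$ for the transpose. Starting from $x^1_i=\mathbb EX$ and $\mathsf b^1=r^0=0$, AMP iterates
$$r^t=y-Ax^t+\mathsf b^t\odot r^{t-1},\qquad x^{t+1}=\eta_t\big(x^t+(Q^t\odot A)^*r^t\big).\tag{4}$$
Let $\eta(y;s)=\mathbb E[X\mid X+G/\sqrt s=y]$. For $u_i\in J_t$ we take
$$\eta_{t,i}=\eta(\,\cdot\,;s_t(u_i)),\qquad Q^t_{ai}=q_t(v_a)/s_t(u_i).$$
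For $u_i\notin J_t$ we take $\eta_{t,i}\equiv\mathbb EX$ and $Q^t_{ai}=0$. The Onsager coefficient is
$$\mathsf b_a^{t+1}=q_t(v_a)\chi_t(v_a),\qquad \chi_t(v)=\frac1\gamma\int_{J_t}W(v,u)\psi_{t+1}(u)\,du .$$
Apart from the cutoffs, these are the choices of [DJM13] for our profile, with the Onsager coefficient set to its limiting value. Remark 5.2 covers its empirical version.

## 3 Key lemmas and proof of the main theorems

**Lemma 3.1.** *For every converging sequence of instances and every $t\ge1$, almost surely*
$$\lim_{n\to\infty}\frac1n\|x^t-x\|^2=\int_0^1\psi_t(u)\,du .$$
*If $(\|x\|^2+\|w\|^2)/n$ is uniformly integrable, the expectations converge as well.*

**Lemma 3.2.** *As $t\to\infty$, the functions $\psi_t$ and $\phi_t$ decrease to limits $\psi$ and $\phi$, which are nondecreasing in $\sigma\ge0$. If $\sigma>0$, then for $v\in[0,\ell]$ and $u\in[0,1)$,*
$$\phi(v)=\sigma^2+\frac1\gamma\int_0^1W(v,u)\psi(u)\,du,\qquad \psi(u)=\mathsf{mmse}(s(u)),\qquad s(u):=\int_0^\ell\frac{W(v,u)}{\phi(v)}\,dv,\tag{5}$$
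*and*
$$\Phi:=\max_v\phi(v)\le\sigma^2\exp\Big\{\frac{2\,\mathsf I(\sigma^{-2})+\lambda}{\gamma}\Big\}.\tag{6}$$

By these lemmas, $\mathsf{MSE}_{\rm AMP}$ and its expected version both equal $\mathcal E(\sigma):=\int_0^1\psi$, which is nondecreasing in $\sigma$.

*Proof (Theorem 1.1).* Take $\ell=1$ and $\lambda=0$. For $\sigma>0$, (5) gives $\mathcal E(\sigma)=\delta(\phi(1)-\sigma^2)$, so (6) implies (2).

We now use the easy half of the relation between $\mathsf I$ and information dimension [WV11]. Given $[X]_k$, the variable $kX$ has variance at most $1$. The chain rule and the Gaussian capacity bound give
$$\mathsf I(k^2)\le H([X]_k)+I\big(X;kX+G\,\big|\,[X]_k\big)\le H([X]_k)+\tfrac12\log2 .$$
Fix $d\in(\overline d,\delta)$. There are arbitrarily large $k$ with $H([X]_k)\le d\log k$. For these, (2) gives
$$\mathcal E(1/k)\le\delta\,2^{1/\delta}\,k^{-2(1-d/\delta)}.$$
Choose such a $k$ for which the right side is at most $\varepsilon$, and set $\sigma_0=1/k$. Monotonicity of $\mathcal E$ covers all $\sigma\in[0,\sigma_0]$. ∎

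*Proof (Theorem 1.2).* Choose $\overline D<D<\gamma<\delta$ with $\gamma D/(\gamma-D)\le C_0$, and set $\ell=\delta/\gamma>1$. Then choose $\lambda$ so large that
$$\min_u\kappa(u)=\kappa(1)=\frac{1-e^{-\lambda(\ell-1)}}{1-e^{-\lambda\ell}}>\frac{\overline D}{D}.$$
Integrating (1) gives $2\mathsf I(s)\le D\log s+O(1)$ as $s\to\infty$. Hence $\Phi\to0$ as $\sigma\to0$, by (6).

For small $\sigma>0$, (5) and the definition of $\overline D$ therefore give
$$\psi\le\mathsf{mmse}(\kappa(1)/\Phi)\le D\Phi,\qquad\text{and so}\qquad\Phi\le\sigma^2+D\Phi/\gamma .$$
Thus $\mathcal E(\sigma)\le D\Phi\le C_0\sigma^2$ on some interval $(0,\sigma_1]$, and $\mathcal E(0)=0$ by monotonicity. Since $\mathcal E\le V$ always, we may take $C=\max(C_0,V/\sigma_1^2)$. ∎

## 4 Analysis of state evolution: Proof of Lemma 3.2

We have $\psi_2\le V=\psi_1$. If $\psi_{t+1}\le\psi_t$, then (3) gives in turn
$$\phi_{t+1}\le\phi_t,\qquad q_{t+1}\ge q_t,\qquad s_{t+1}\ge s_t,\qquad\psi_{t+2}\le\psi_{t+1}.$$
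So the limits exist. The same induction shows that $\psi_t$ and $\phi_t$ are nondecreasing in $\sigma$.

Let $\sigma>0$. Then $q_t\le\sigma^{-2}$, and dominated convergence gives (5). In particular $\phi(0)=\sigma^2$ and $s\le\sigma^{-2}$.

The integrals in (5) are continuous, so $\psi$ is continuous on $[0,1)$. We may therefore differentiate them on $(0,1)$:
$$\gamma\phi'=c\,\psi-\gamma\lambda(\phi-\sigma^2),\qquad s'=-\frac c\phi+\lambda s .$$
By (1) we have $2\mathsf I'(s)=\psi$, and the two terms $c\psi/\phi$ cancel:
$$\big(\gamma\log\phi+2\,\mathsf I(s)\big)'=\lambda\,s\,\mathsf{mmse}(s)-\gamma\lambda\Big(1-\frac{\sigma^2}{\phi}\Big)\le\lambda .$$
Integrating from $0$ and using $\mathsf I\ge0$, we get
$$\gamma\log\phi(v)\le\gamma\log\sigma^2+2\,\mathsf I(\sigma^{-2})+\lambda\qquad\text{for }v\in[0,1].$$
On $[1,\ell]$ the kernel $W(v,u)$ is nonincreasing in $v$, and hence so is $\phi$. This proves (6). ∎

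## 5 State evolution: Proof of Lemma 3.1

### 5.1 A general recursion

Fix $T$ and $K$, and let $N\to\infty$. Let $M$ be a symmetric $N\times N$ matrix with zero diagonal and entries $M_{ij}=\sqrt{S_{ij}}\,G_{ij}$. Here $(G_{ij})_{i<j}$ are i.i.d. standard normal, $S_{ii}=0$, and $0\le S_{ij}=S_{ji}\le K/N$. A union bound over a $1/4$-net of the sphere gives
$$\mathbb P(\|M\|>r)\le2\cdot9^Ne^{-Nr^2/(16K)}.\tag{7}$$

Let $F_i^k:\mathbb R\to\mathbb R$, for $i\le N$ and $k\le T$, be functions, and let $\rho_i\ge1$ be numbers. All of these are deterministic and may depend on $N$. Assume:

* **(a)** $|F_i^k(h)|\le K(\rho_i+|h|)$;
* **(b)** $\lim_{R\to\infty}\limsup_N N^{-1}\sum_i\rho_i^2\,\mathbf 1\{\rho_i>R\}=0$;
* **(c)** for each $R$, the functions $F_i^k$ with $\rho_i\le R$, over all $N$, are equicontinuous on $[-R,R]$.

By (a) and (c), for each $R\ge1$ there is $L_R$ such that
$$|F_i^k(h)-F_i^k(z)|\le L_R|h-z|+R^{-1}+2K(\rho_i+|z|)\,\mathbf 1\{\rho_i+|z|>R\}.$$
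Square this, sum over $i$, and let $N\to\infty$ and then $R\to\infty$. Using (b), we obtain for $h,z\in\mathbb R^N$ that
$$\|h-z\|^2=o(N)\ \text{ and }\ \sum_iz_i^4=O(N)\quad\Longrightarrow\quad\sum_i|F_i^k(h_i)-F_i^k(z_i)|^2=o(N).\tag{8}$$
The same holds for random $h,z$ with expectations throughout.

A *trajectory* is an array $z=(z_i^k)\in\mathbb R^{N\times T}$, with slices $z^k\in\mathbb R^N$ and $z_i\in\mathbb R^T$. Put $f_i^k(z)=F_i^k(z_i^{k-1})$, with $z^0=0$ and $f^0=0$. Thus $f^k$ depends only on $z^{k-1}$, and $f_i$ depends only on $z_i$.

Define a noise level $\theta$ by
$$\theta^8=N^{-2}\sum_i\rho_i^4 .$$
Then $\theta\ge N^{-1/8}$. Also $\theta\to0$, because (b) implies $\max_i\rho_i^2=o(N)$ and $\sum_i\rho_i^2=O(N)$.

Let $Z$ be the Gaussian trajectory with independent slices $Z_i\sim\mathsf N(0,\Sigma_i)$, where
$$\Sigma_i=\theta^2I+\sum_jS_{ij}\,\mathbb E\big[f_j(Z)f_j(Z)^*\big].\tag{9}$$
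This is a recursive definition: the leading $k\times k$ block on the right involves only $Z^1,\dots,Z^{k-1}$. By (a), (b) and induction on $k$, the variances of $Z$ are bounded, and so $\mathbb E|f_i(Z)|^4\le C\rho_i^4$. Here and below, $C$ denotes constants independent of $N$.

Finally, set $\alpha^1=0$ and
$$\alpha_j^k=\frac{\mathbb E[Z_j^{k-1}f_j^k(Z)]}{\operatorname{Var}Z_j^{k-1}}\quad(k\ge2),\qquad\beta_i^k=\sum_jS_{ij}\alpha_j^k.\tag{10}$$

**Proposition 5.1.** *Let $\hat\beta^k\in\mathbb R^N$ be possibly random vectors with $\|\hat\beta^k\|_\infty=O(1)$ and $\|\hat\beta^k-\beta^k\|_\infty\to0$ almost surely. Define $h$ by*
$$h^k=Mf^k(h)-\hat\beta^k\odot f^{k-1}(h),\qquad1\le k\le T.\tag{11}$$
*Then $\|f^T(h)\|^2=\mathbb E\|f^T(Z)\|^2+o(N)$ almost surely.*

*Proof.* Let $g$ be an independent array of standard normal variables, and consider the noisy recursion
$$H^k=Mf^k(H)-\beta^k\odot f^{k-1}(H)+\theta g^k.\tag{12}$$
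We show that the law of $Z$ has relative entropy $o(N)$ with respect to that of $H$. Concentration then transfers typical properties of $Z$ to $h$.

**Step 1: the density of $H$.** Put $\xi^k(z)=z^k+\beta^k\odot f^{k-1}(z)$. Given $M$, the density of $H$ at $z$ is the product over $k$ of the $\mathsf N(0,\theta^2I)$ densities at $\xi^k(z)-Mf^k(z)$.

Hold $z$ fixed and average over $M$. The result is the density, at the point $\xi(z)$, of the centered Gaussian vector $(Mf^k(z)+\theta g^k)_{k\le T}$. The covariance $\Gamma=\Gamma(z)\succeq\theta^2I$ of this vector has $T\times T$ blocks
$$\Gamma_{ii}=\theta^2I+\sum_jS_{ij}f_jf_j^*,\qquad\Gamma_{ij}=S_{ij}f_jf_i^*\quad(i\ne j).$$

Let $\Sigma=\operatorname{diag}(\Sigma_i)$ and $\zeta=\Sigma^{-1}Z$. With $f,\xi,\Gamma$ evaluated at $Z$, the relative entropy $\mathsf D=\mathrm{KL}(\operatorname{law}Z\,\|\operatorname{law}H)$ satisfies
$$2\mathsf D=\mathbb E\log\det(\Sigma^{-1}\Gamma)+\mathbb E\big[\xi^*\Gamma^{-1}\xi-Z^*\zeta\big].\tag{13}$$

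**Step 2: the entropy is small.** The first term in (13) is at most $\mathbb E\operatorname{tr}(\Sigma^{-1}\Gamma-I)$. This is zero, since $\mathbb E\Gamma_{ii}=\Sigma_i$ by (9).

For the second term, note that $\mathbb E[\zeta_jZ_j^*]=I$. Gaussian regression of $\zeta_j^l$ on $Z_j^{k-1}$ therefore gives
$$\mathbb E[f_j^k\zeta_j^l]=\alpha_j^k\,\mathbf 1\{l=k-1\}.\tag{14}$$
From the blocks of $\Gamma$ we have
$$(\Gamma\zeta)_i=\theta^2\zeta_i+\sum_jS_{ij}\big(f_jf_j^*\,\zeta_i+f_j\zeta_j^*\,f_i\big).$$
By (9), (10) and (14), it follows that $\mathbb E[(\Gamma\zeta)_i\mid Z_i]=\xi_i$. This identity is what the Onsager term provides.

Put $\Delta=\xi-\Gamma\zeta$. Given $Z_i$, the vector $\Delta_i$ is a sum over $j$ of independent centered terms. Since $\mathbb E|\zeta_j|^4\le C\theta^{-4}$, adding their variances gives
$$\mathbb E\|\Delta\|^2\le\frac{C}{\theta^2N^2}\sum_{i,j}\big(\rho_j^4+\rho_i^2\rho_j^2\big)\le CN\theta^6 .$$

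Now $\xi^*\Gamma^{-1}\xi=\xi^*\zeta+\zeta^*\Delta+\Delta^*\Gamma^{-1}\Delta$. Moreover $\mathbb E\,\xi^*\zeta=\mathbb E\,Z^*\zeta$, because $\mathbb E[f_i^{k-1}\zeta_i^k]=0$ by (14). Using $\mathbb E\|\zeta\|^2\le NT\theta^{-2}$, we conclude that
$$2\mathsf D\le\big(\mathbb E\|\zeta\|^2\,\mathbb E\|\Delta\|^2\big)^{1/2}+\theta^{-2}\,\mathbb E\|\Delta\|^2\le CN\theta^2.\tag{15}$$

**Step 3: concentration.** Let $\mathcal T$ be the set of trajectories $z$ with
$$\sum_i|z_i|^4\le C_1N,\qquad\big|\,\|f^T(z)\|^2-\mathbb E\|f^T(Z)\|^2\big|\le\theta N .$$
The variance of $\|f^T(Z)\|^2$ is at most $CN^2\theta^8$. By the Markov and Chebyshev inequalities, $\mathbb P(Z\in\mathcal T)\ge1/2$ for large $C_1$ and $N$. Data processing gives
$$\mathsf D\ge\tfrac12\log\frac1{\mathbb P(H\in\mathcal T)}-\log2 .$$
Since $N\theta^2\ge N^{3/4}$, (15) yields $\mathbb P(H\in\mathcal T)\ge e^{-CN\theta^2}$.

For a standard Gaussian vector $\Xi$ in any dimension, a Borel set $B$ and $r>0$, we have [Mau91]
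$$\mathbb P(\Xi\in B)\;\mathbb P(\operatorname{dist}(\Xi,B)\ge r)\le e^{-r^2/4}.\tag{16}$$
Apply this to $\Xi=((G_{ij})_{i<j},g)$, with $B$ the set of inputs for which the solution of (12) lies in $\mathcal T$. Take $r=C_2\theta\sqrt N$ with $C_2$ large. Then $\mathbb P(\operatorname{dist}(\Xi,B)\ge r)\le e^{-N^{3/4}}$.

By Borel–Cantelli, almost surely, for all large $N$ there is an input within distance $r$ of $\Xi$ whose trajectory $z$ lies in $\mathcal T$. Denote its matrix and noise by $M'$ and $g'$. Then
$$\|M-M'\|\le r\sqrt{2K/N}=o(1),\qquad\|\theta g'\|=o(\sqrt N),\qquad\|f^k(z)\|=O(\sqrt N).$$
Subtracting the recursion for $z$ from (11) gives
$$\|h^k-z^k\|\le\|M\|\,\|f^k(h)-f^k(z)\|+\|\hat\beta^k\|_\infty\|f^{k-1}(h)-f^{k-1}(z)\|+o(\sqrt N).$$
By (7), $\|M\|=O(1)$ almost surely. Starting from $f^1(h)=f^1(z)$, induction on $k$ with (8) shows that $\|f^T(h)-f^T(z)\|=o(\sqrt N)$. Since $z\in\mathcal T$, the proposition follows. ∎

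### 5.2 Application to the algorithm

**Averages.** Condition on the instances. By Hoeffding's inequality and Borel–Cantelli, the empirical law of $(u_i,x_i)$ almost surely converges weakly to the product of the uniform law and $p_X$. The analogous statement holds for $(v_a,w_a)$. Fix positions with these properties.

Convergence of second moments makes the $x_i^2$ and the $w_a^2$ uniformly integrable under these empirical laws. Suppose that $|\Psi(u,x)|\le C(1+x^2)$, and that $\Psi$ is continuous except at finitely many values of $u$. Then
$$\sum_iS_{ai}\Psi(u_i,x_i)=\frac1\gamma\int_0^1W(v_a,u)\,\mathbb E\Psi(u,X)\,du+o(1)\quad\text{uniformly in }a.\tag{17}$$
For uniformity, we may assume $\Psi\ge0$. The functions $v\mapsto n^{-1}\sum_{u_i\le v}e^{\lambda u_i}\Psi(u_i,x_i)$ are then monotone with a continuous pointwise limit, so they converge uniformly. The same formula holds for sums over rows, with $\int_0^\ell dv$ in place of $\gamma^{-1}\int_0^1du$.

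**Change of variables.** Take $N=m+n$ and $M=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$, with $\rho_a=1+|w_a|$ and $\rho_i=1+|x_i|$. Set $F_i^1\equiv x_i-\mathbb EX$ and, for $t\ge1$,
$$
\begin{aligned}
F_a^{2t}(h)&=q_t(v_a)(w_a+h),&\qquad\hat\beta_i^{2t}&=s_t(u_i),\\
F_i^{2t+1}(h)&=x_i-\eta_{t,i}\big(x_i+h/s_t(u_i)\big),&\qquad\hat\beta_a^{2t+1}&=-\chi_t(v_a).
\end{aligned}
$$
All other functions and coefficients are zero. Substitution shows that (11) is exactly (4), with
$$f_i^{2t-1}(h)=x_i-x_i^t,\qquad h_a^{2t-1}=r_a^t-w_a,\qquad h_i^{2t}=\sum_aA_{ai}\,q_t(v_a)\,r_a^t-s_t(u_i)(x_i-x_i^t).$$

The denoiser $\eta(y;s)=\mathbb E[Xe^{-s(X-y)^2/2}]/\mathbb E[e^{-s(X-y)^2/2}]$ is jointly continuous. The weight $e^{-s(X-y)^2/2}$ decreases with $|X-y|$, so Chebyshev's association inequality gives
$$|\eta(y;s)-y|\le\mathbb E|X-y|.\tag{18}$$
Together with the bounds in Section 2.2, this verifies (a)–(c).

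**Variances and coefficients.** We claim that, uniformly in $a$ and $i$,
$$\operatorname{Var}Z_a^{2t-1}=\phi_t(v_a)-\sigma^2+o(1),\qquad\operatorname{Var}Z_i^{2t}=s_t(u_i)+o(1),$$
and that $\|\beta^k-\hat\beta^k\|_\infty\to0$ for each $k$. The entries of $\beta^k$ not computed below are zero, as are those of $\hat\beta^k$.

The first formula holds for $t=1$ by (17). Assume it holds for $t$. Since $q_t^2\phi_t=q_t$, the row version of (17) gives
$$\operatorname{Var}Z_i^{2t}=\theta^2+\sum_aS_{ai}\,q_t(v_a)^2\big(w_a^2+\operatorname{Var}Z_a^{2t-1}\big)=s_t(u_i)+o(1).$$
It also gives $\beta_i^{2t}=\sum_aS_{ai}q_t(v_a)=s_t(u_i)+o(1)$.

By (8), and since $\inf_{J_t}s_t>0$, we may now replace $Z_i^{2t}$ by $\sqrt{s_t(u_i)}\,G$ when computing $\mathbb E(f_i^{2t+1})^2$ and $\alpha_i^{2t+1}$. The absolute errors sum to $o(n)$.

Apply (17) to the resulting functions of $(u_i,x_i)$. For $u\in J_t$, write $s=s_t(u)$ and $Y=X+G/\sqrt s$. The two averages over $X$ are
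$$\mathbb E\big(X-\eta(Y;s)\big)^2=\mathsf{mmse}(s),\qquad\mathbb E\big[(Y-X)(X-\eta(Y;s))\big]=-\mathsf{mmse}(s).$$
The second equality holds because $X-\eta(Y;s)$ is orthogonal to functions of $Y$. For $u\notin J_t$ the two averages are $V$ and $0$. Hence
$$\operatorname{Var}Z_a^{2t+1}=\phi_{t+1}(v_a)-\sigma^2+o(1),\qquad\beta_a^{2t+1}=-\chi_t(v_a)+o(1).$$
This proves the claim.

**Conclusion.** The same computation with weights $1/n$ in place of $S_{ai}$ gives $n^{-1}\mathbb E\|f^{2t-1}(Z)\|^2\to\int_0^1\psi_t$. Proposition 5.1 with $T=2t-1$ now proves the almost sure statement of Lemma 3.1.

For the expectations, (a) and (11) give, with a deterministic constant $C_t$,
$$\frac1n\|x^t-x\|^2\le C_t(1+\|A\|)^{4t}\Big(1+\frac{\|x\|^2+\|w\|^2}{n}\Big).$$
The two random factors are independent. The first has bounded moments by (7), and the second is uniformly integrable by hypothesis. Their product is therefore uniformly integrable, and the expectations converge. ∎

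**Remark 5.2.** The almost sure results also hold with the empirical coefficient $\mathsf b_a^{t+1}=\sum_iS_{ai}Q^t_{ai}\eta_{t,i}'$, where the derivative is evaluated at the argument in (4). Indeed $\eta'(y;s)/s=\operatorname{Var}(X\mid Y=y)\le\mathbb E(X-y)^2$, as in (18). Inductively, apply Proposition 5.1 with $T=2t+1$ and with $F_i^T$ replaced by $(W(v,u_i)\,\eta'_{t,i}/s_t(u_i))^{1/2}$, for rational $v$. The monotonicity argument after (17) then gives $\sum_iS_{ai}\eta'_{t,i}/s_t(u_i)=\chi_t(v_a)+o(1)$ uniformly in $a$. This is all that the proposition requires of $\hat\beta^{2t+1}$.
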